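\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A polynomial bound in Scott's conjecture for maximal triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bousquet and Thomass\'e \cite{BT} proved that a maximal triangle-free graph with no induced subdivision of a given $l$-vertex graph has chromatic number ${\mathrm e}^{O(l^4)}$. We reduce this bound to $O(l^3\log^9 l)$. For the fractional chromatic number we obtain $O(l^2\log^9 l)$, which is optimal up to the power of the logarithm.
\end{abstract}

Given a graph $F$, write Forb$^*(F)$ for the class of graphs in which no induced subgraph is a subdivision of $F$. The chromatic number, fractional chromatic number and domination number of a graph are denoted by $\chi$, $\chi_f$ and $\gamma$. A triangle-free graph is \emph{maximal} if any two nonadjacent vertices have a common neighbor. Logarithms are in base two, and all implicit constants are absolute. In 1997, Scott \cite{Scott} proposed the following statement and proved it for trees.

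\begin{conjecture}\label{scott}
For each graph $F$, the chromatic number of the graphs in {\rm Forb}$^*(F)$ is bounded by a function of their clique number.
\end{conjecture}

Pawlik et al.\ \cite{Pawlik} refuted the conjecture with triangle-free graphs. It does hold for maximal triangle-free graphs: Bousquet and Thomass\'e \cite{BT} bounded their chromatic number by ${\mathrm e}^{O(l^4)}$, where $l$ is the number of vertices of $F$. We know of no later improvement of this bound. We replace it by a polynomial, and determine the correct exponent in the fractional case.

\begin{theorem}\label{main}
If $F$ has $l\geq 3$ vertices, every maximal triangle-free graph $G$ in {\rm Forb}$^*(F)$ satisfies
\[
\chi(G)=O(l^3\log^9 l)\qquad\text{and}\qquad \chi_f(G)=O(l^2\log^9 l).
\]
For $F=K_l$, some such graph has $\chi(G)\geq\chi_f(G)=\Omega(l^2/\log l)$.
\end{theorem}

Maximality serves only to bound the domination number. Most of the work goes into a result on arbitrary triangle-free graphs.

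\begin{theorem}\label{dom}
If $F$ has $l\geq 3$ vertices, every triangle-free graph $G$ in {\rm Forb}$^*(F)$ with domination number $\gamma$ satisfies
\[
\chi(G)=O\bigl(l^3\log^9 (l\gamma)\bigr)\qquad\text{and}\qquad \chi_f(G)=O\bigl(l^2\log^9 (l\gamma)\bigr).
\]
\end{theorem}

The closest earlier result is due to Nguyen, Scott and Seymour \cite{NSS}. For an $n$-vertex triangle-free graph in Forb$^*(F)$, they find a stable set of size $n/((2l)^4\log^4 n)$, whence $\chi=O(l^4\log^5 n)$. This does not bound $\chi$ in terms of $l$ in Theorem \ref{main}, where $n$ is arbitrary. Theorem \ref{dom} replaces $n$ by $\gamma$ and lowers the exponent of $l$, at the price of more logarithms. Hunter, Milojevi\'c, Morawski and Sudakov \cite{HMMS} obtained nearly tight degree conditions for induced subdivisions, but they exclude a complete bipartite graph or an even cycle, which we cannot do here.

Call a graph \emph{$l$-free} if it has no induced subdivision of $K_l$ in which every edge is subdivided at least once. Such a subdivision contains an induced subdivision of every $l$-vertex graph, so all graphs in Forb$^*(F)$ are $l$-free. An $l$-free graph is also $(l+1)$-free, so in the upper bounds we may assume that $l$ exceeds any absolute constant. We write $N[X]$ for the set of vertices that lie in $X$ or have a neighbor in $X$, and say that $X$ and $Y$ \emph{touch} if $N[X]$ meets $Y$. We shall use twice that a triangle-free graph on $m^2$ vertices has a stable set of size $m$ (take a neighborhood, or choose greedily).

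We first derive Theorem \ref{main} from Theorem \ref{dom}. The use of the theorem of Ding, Seymour and Winkler below is taken from \cite{BT}.

\begin{proof}[Proof of Theorem \ref{main}]
For the upper bounds, it suffices to show that $\gamma(G)=O(l^{60})$. The closed neighborhoods of $G$ pairwise intersect, and $\gamma(G)$ is the least size of a set meeting all of them. By \cite{DSW}, if $\gamma(G)>11k^2(k+4)(k+1)^2$, then there are vertices $x_1,\dots,x_k$ and, for all $i<j$, a vertex $y_{ij}$ that belongs to $N[x_i]$, to $N[x_j]$, and to no other $N[x_a]$. Bollob\'as and Thomason \cite{BoT} proved that, for some absolute integer $c$, every graph with $m$ vertices and at least $cl^2m$ edges contains a subdivision of $K_l$. Put $m=cl^6$. We show that the configuration above cannot exist for $k=m^2$.

We may assume that $X=\{x_1,\dots,x_m\}$ is stable. The vertices $y_{ij}$ with $i<j\leq m$ then form a set $Y$ disjoint from $X$, and the neighbors of $y_{ij}$ in $X$ are exactly $x_i$ and $x_j$. Suppose that a vertex has at least $cl^2m$ neighbors in $Y$. These neighbors form a stable set, and the corresponding pairs $ij$ form a graph that contains a subdivision of $K_l$. Replacing each edge $ij$ of this subdivision by the path $x_iy_{ij}x_j$ shows that $G$ is not $l$-free.

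Hence $G[Y]$ has fewer than $cl^2m^3$ edges. Each of them involves four distinct indices, since $G$ has no triangle. A random set of $l$ indices contains four given ones with probability at most $(l/m)^4$, and $cl^2m^3(l/m)^4=1$. So for some set of $l$ indices, the corresponding $y_{ij}$ are pairwise nonadjacent. Again $G$ is not $l$-free, a contradiction.

For the lower bound, Kim \cite{Kim} constructed triangle-free graphs on $n$ vertices whose stable sets have size $O(\sqrt{n\log n})$. Add edges to make such a graph maximal. In an induced subdivision of $K_l$, at most $l^2/4$ edges are unsubdivided, by Mantel's theorem. As in \cite{HMMS}, choosing one internal vertex on each other edge gives a stable set, here of size at least $l(l-2)/4$. If $n$ is a small enough constant times $l^4/\log l$, all stable sets are smaller than this. The graph then lies in Forb$^*(K_l)$ and has $\chi_f\geq n/l^2=\Omega(l^2/\log l)$.
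\end{proof}

We turn to Theorem \ref{dom}. The plan is to replace the given dominating set by a larger one that induces a forest, and then to shrink this set repeatedly while keeping it sparse. Each of these operations leaves behind a set of vertices that needs few colors.

From now on, $G$ is triangle-free and $l$-free, $l$ is large, and $G$ has no isolated vertex (these can be deleted). Put
\[
R=\max(l,2\gamma)\qquad\text{and}\qquad \Lambda=\lceil\log R\rceil .
\]
We prove both bounds at once by working in one of two settings.
\begin{itemize}
\item In the \emph{integral setting}, $g=30l\Lambda$, and only the empty set is \emph{negligible}.
\item In the \emph{fractional setting}, $g=30\Lambda$, a probability measure $\mu$ on $V(G)$ is given, and a set is \emph{negligible} if its measure is at most $1/R$.
\end{itemize}
The settings differ only in the proof of the next lemma. It is the $\varepsilon$-net argument of Haussler and Welzl \cite{HW}; VC-dimension was applied to the coloring of triangle-free graphs by {\L}uczak and Thomass\'e \cite{LT}.

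\begin{lemma}\label{net}
Let $A$ be a set of at most $R^{20}$ vertices, and let $A'$ contain each element of $A$ independently with probability $p$. With probability at least $9/10$, the vertices that have at least $g/p$ neighbors in $A$ and none in $A'$ form a negligible set.
\end{lemma}

\begin{proof}
A set of size at least $g/p$ misses $A'$ with probability at most $2^{-g}$. In the fractional setting this is at most $R^{-30}$, and Markov's inequality concludes.

For the integral setting, suppose that the open neighborhoods shatter a set $\{a_0,\dots,a_l\}$. This set lies in a neighborhood, so it is stable. For $1\leq i<j\leq l$, choose a vertex whose neighbors in the set are exactly $a_0,a_i,a_j$. The chosen vertices are pairwise nonadjacent, since they are all adjacent to $a_0$. Together with $a_1,\dots,a_l$, they contradict $l$-freeness. By the Sauer--Shelah lemma, the neighborhoods therefore have at most $(|A|+1)^l\leq R^{21l}$ distinct traces on $A$. As $2^{-g}\leq R^{-30l}$, a union bound concludes.
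\end{proof}

Our remaining subdivisions all come from the following observation.

\begin{lemma}\label{embed}
There do not exist distinct, pairwise nonadjacent vertices $c_1,\dots,c_l$ and sets $W_e$, indexed by the pairs $e\subseteq\{1,\dots,l\}$, with the following two properties. Each $G[W_e]$ is connected and contains $c_i$ for $i\in e$. For $e\neq e'$ and $I=\{c_i: i\in e\cap e'\}$, the sets $W_e\setminus I$ and $W_{e'}\setminus I$ do not touch.
\end{lemma}

\begin{proof}
Take a shortest path from $c_i$ to $c_j$ in each $G[W_{ij}]$. These paths have length at least two, and their union is an induced subdivision of $K_l$.
\end{proof}

We also need to color graphs whose small balls see few labels. Related local coloring problems appear in \cite{Linial,Golowich}. The set families in the proof are the selectors of group testing \cite{DGV}, and the halving scheme is similar to one used in \cite{BKPTW}.

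\begin{lemma}\label{balls}
Let the vertices of a graph $H$ carry labels from a set of size at most $R$, with adjacent vertices labeled differently. If, for some integer $k\geq0$, fewer than $2^k$ labels occur within distance $k$ of each vertex, then $\chi(H)=O(2^k\Lambda)$.
\end{lemma}

\begin{proof}
For every $b\geq 2$ there is a family $\mathcal A_b$ of $O(b\Lambda)$ sets of labels with the following property: whenever $B'\subseteq B$, $|B|\leq b$ and $|B'|\geq b/2$, some $A\in\mathcal A_b$ satisfies $A\cap B=\{t\}$ with $t\in B'$. Indeed, a random set containing each label with probability $1/(2b)$ works for a given pair $(B,B')$ with probability at least $1/8$, and there are at most $(2R+1)^b$ pairs.

We define $V(H)=X_0\supseteq X_1\supseteq\dots\supseteq X_k$ so that, for every vertex $x$, the vertices of $X_j$ within distance $k-j$ of $x$ in $H$ carry fewer than $2^{k-j}$ labels. Given $X_j$ with $j<k$, put $b=2^{k-j}$. For $A\in\mathcal A_b$, consider the vertices of $X_j$ whose label is in $A$ and which have no neighbor in $X_j$ with a label in $A$. They form a stable set. Remove these $O(b\Lambda)$ stable sets from $X_j$ to obtain $X_{j+1}$.

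Fix $x$. Let $B$ be the set of labels of $X_j$ within distance $k-j$ of $x$, and $B'$ the set of labels of $X_{j+1}$ within distance $k-j-1$ of $x$. Suppose that $|B'|\geq b/2$. Choose $A$ and $t$ as above, and a vertex $v\in X_{j+1}$ with label $t$ within distance $k-j-1$ of $x$. The neighbors of $v$ in $X_j$ have labels in $B\setminus\{t\}$, hence outside $A$. So $v$ was removed, a contradiction. Thus $X_{j+1}$ is as required. Finally $X_k$ is empty, and we have used $O(2^k\Lambda)$ stable sets in all.
\end{proof}

We can now carry out the first part of the plan.

\begin{lemma}\label{forest}
There is a set $S$ of at most $R^9$ vertices, inducing a forest, such that $V(G)\setminus N[S]$ is covered by $O(gl^2\Lambda^3)$ stable sets and $O(\Lambda)$ negligible sets.
\end{lemma}

\begin{proof}
Adding to a minimum dominating set one neighbor of each of its elements gives a set $D_0$ of size at most $R$ in which every vertex of $G$ has a neighbor. Lemma \ref{net} with $p=1/4$ and Markov's inequality give sets $D_0\supseteq D_1\supseteq\dots\supseteq D_m=\emptyset$ such that $|D_{i+1}|\leq |D_i|/2$, and the vertices with at least $4g$ neighbors in $D_i$ and none in $D_{i+1}$ form a negligible set. We may take $m\leq\Lambda+1$. Let $V_i$ be the set of vertices with at least one and fewer than $4g$ neighbors in $D_i$. The sets $V_0,\dots,V_{m-1}$ cover $G$ up to $m$ negligible sets.

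Put $r=5\Lambda$ and $s=4g(r+1)$, and let $q$ be the power of two with $2s\leq q<4s$. Note that $q\leq R^2$. Identify $D_0$ with a subset of a vector space over $\mathbb F_q$ that has at most $qR$ elements. Let $\mathcal T$ consist of the sets
\[
T_{i,a,b}=\{t\in D_i: a\cdot t+b=0\},
\]
where $0\leq i<m$, $a$ is a vector and $b\in\mathbb F_q$. Then $|\mathcal T|\leq mq^2R\leq R^6$. For uniformly random $a$ and $b$, the events $t\in T_{i,a,b}$, for $t\in D_i$, are pairwise independent and have probability $1/q$.

A \emph{request} consists of a set $T\in\mathcal T$ and two distinct elements $t,t'$ of $T$. An induced path $P$ with at most $2r+1$ vertices \emph{serves} this request if $N[P]\cap T=\{t,t'\}$. Take a maximal family of pairwise nontouching paths, each assigned to a request that it serves, with no request used twice. Let $S$ be the union of these paths. It induces a forest, and $|S|\leq(2r+1)R^8\leq R^9$.

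Fix $i$ and let $H=G[V_i\setminus N[S]]$. It remains to show that $\chi(H)=O(gl^2\Lambda^2)$. Label each vertex of $H$ by one of its neighbors in $D_i$. Adjacent vertices get different labels, as $G$ is triangle-free. Let $k$ be the least integer with $2^k\geq 2ql^2$, so that $k\leq r$. By Lemma \ref{balls}, we are done unless at least $2ql^2$ labels occur within distance $r$ of some vertex $x$ in $H$.

For each such label $t$, choose a path $P_t$ of $H$ with at most $r+1$ vertices from $x$ to a vertex labeled $t$. The set $N[P_t]\cap D_i$ contains $t$ and has at most $s$ elements. For a random $T=T_{i,a,b}$, we thus have $N[P_t]\cap T=\{t\}$ with probability at least $1/q-s/q^2\geq 1/(2q)$. Fix $T$ for which this holds for at least $l^2$ labels, and choose pairwise nonadjacent labels $c_1,\dots,c_l$ among them.

Let $e=\{j,j'\}$ be a pair. The set $P_{c_j}\cup P_{c_{j'}}$ contains an induced path from a vertex labeled $c_j$ to a vertex labeled $c_{j'}$. This path serves the request formed by $T,c_j,c_{j'}$ and does not touch $S$. By maximality, some path $P'_e$ of our family is already assigned to this request. The paths $P'_e$ pairwise do not touch, and $N[P'_e]\cap T=\{c_j,c_{j'}\}$. Hence the sets $W_e=P'_e\cup\{c_j,c_{j'}\}$ contradict Lemma \ref{embed}.
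\end{proof}

For the second part of the plan, put
\[
h=10^7\Lambda^3\qquad\text{and}\qquad d=Cgh^2l^2,
\]
where $C$ is an absolute integer constant, large enough for the next lemma. Since $l$ is large, $d\leq R^4$. The lemma says that a sparse set cannot carry many sparsely interacting paths of length three. Building subdivisions inside an expander goes back to Koml\'os and Szemer\'edi \cite{KS}, and expansion is used for induced subdivisions in \cite{NSS,HMMS}. Randomly chosen paths are used for induced minors in \cite{KL}.

\begin{lemma}\label{key}
Let $D$ be a set of $n$ vertices, with $1\leq n\leq R^9$. Let $M$ be a matching of $G-D$ with vertex set $Z$, and label each $z\in Z$ by a neighbor $f(z)\in D$. Assume that:
\begin{enumerate}[(i)]
\item each label is used at most $d$ times, and distinct edges of $M$ have distinct pairs of labels;
\item $G$ has at most $20gn$ edges inside $D$, at most $10gdn$ edges between $D$ and $Z$, and at most $10gd^2n$ edges inside $Z$.
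\end{enumerate}
Then $|Z|<dn/4$.
\end{lemma}

\begin{proof}
Suppose that $|Z|\geq dn/4$. For $uu'\in M$, call the path $f(u)uu'f(u')$ a \emph{link}. There are at least $dn/8$ links. Give weight $w(v)=1$ to each $v\in D$ and weight $w(v)=1/d$ to each $v\in Z$, so that $v$ lies on at most $dw(v)$ links. The \emph{load} of $v\in D\cup Z$ is the total weight of $N[v]\cap(D\cup Z)$. By (ii),
\[
\sum_v w(v)\,\mathrm{load}(v)\leq 2n+2(20+10+10)gn\leq 100gn .
\]
So the vertices of load greater than $L=1600g$ have total weight at most $n/16$. Discard every link that contains one of them. The remaining links, viewed as edges between their ends, form a simple graph $Q$ on $D$ with maximum degree at most $d$ and at least $dn/16$ edges. In particular $n\geq 2$.

We pass to an expander. Let $\varphi(x)=\frac{dx}{32}\bigl(1+\frac{\log x}{\log n}\bigr)$, and let $U\subseteq D$ be a minimal nonempty set spanning at least $\varphi(|U|)$ edges of $Q$. It exists because $\varphi(n)=dn/16$. Put $m=|U|$, and note that $m\geq2$. By minimality, every degree in $Q[U]$ is at least $\varphi(m)-\varphi(m-1)\geq d/32$, so $m\geq d/32$. Likewise, if $A\subseteq U$ and $1\leq|A|\leq m/2$, the number of edges of $Q$ between $A$ and $U\setminus A$ is at least
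\[
\varphi(m)-\varphi(|A|)-\varphi(m-|A|)\geq \frac{d|A|}{32\log n}\geq\frac{d|A|}{288\Lambda}.
\]
Consider the random walk on $U$ that follows each incident edge of $Q[U]$ with probability $1/(2d)$ and otherwise stays in place. Its transition matrix is symmetric with nonnegative eigenvalues, and its conductance is at least $\Phi=1/(576\Lambda)$. By the inequality of Sinclair and Jerrum \cite{SJ}, its second eigenvalue is at most $1-\Phi^2/2$. As ${\mathrm e}^{-h\Phi^2/2}\leq 1/(2R^9)$, after $h$ steps from any start the walk is at each vertex of $U$ with probability between $1/(2m)$ and $3/(2m)$.

The \emph{trail} $T(x)$ is the random set consisting of $x\in U$ and the vertices of all links traversed in $h$ steps from $x$. It is connected in $G$ and has at most $3h+1$ vertices, all of load at most $L$. Suppose that $x$ is random and takes each value with probability at most $\alpha$. Since the matrix is doubly stochastic, the same bound holds for the position at every later time. A given link is then traversed at a given step with probability at most $\alpha/d$. Therefore
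\begin{equation}\label{spread}
\Pr[v\in T(x)]\leq (h+1)\alpha\, w(v)\qquad\text{for all } v\in D\cup Z .
\end{equation}
In particular, a fixed vertex of load at most $L$ touches $T(x)$ with probability at most $(h+1)\alpha L$.

An \emph{arc} is a link of $Q[U]$ with a direction, written $(t,u,u',t')$. There are at least $dm/32$ arcs. A \emph{hub} consists of a nonempty set $\mathcal H$ of arcs with the same first vertex $t$, and a \emph{center} $c$ of load at most $L$, and it is of one of two kinds.
\begin{itemize}
\item In the first kind, $c\in Z$ is adjacent to $u'$ for every $(t,u,u',t')\in\mathcal H$. The \emph{leg} of this arc is $\{u'\}$.
\item In the second kind, $c=t$. The \emph{leg} of $(t,u,u',t')$ is $\{u,u'\}$.
\end{itemize}
A random \emph{branch} of the hub is obtained by choosing an arc of $\mathcal H$ uniformly and taking the union of $\{c\}$, the leg of the arc, and $T(t')$. It is connected and has at most $3h+4$ vertices. Its \emph{end} is the final position of the walk.

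\medskip
\noindent\emph{Claim 1. Let $\mathcal H_0$ be a set of at least $d/64$ arcs with the same first vertex. There is a hub with $\mathcal H\subseteq\mathcal H_0$, whose center $c$ is one of the first three vertices of an arc of $\mathcal H_0$, such that two independent branches $B,B'$ satisfy
\[
\Pr\bigl[B\setminus\{c\}\text{ touches }B'\setminus\{c\}\bigr]=O\bigl(1/(l\sqrt C)\bigr).
\]}

Put $\theta=h\sqrt{gd}=d/(l\sqrt C)\leq d/64$. Suppose first that some internal vertex $c$ of an arc of $\mathcal H_0$ is adjacent to the third vertices of at least $\theta$ arcs of $\mathcal H_0$. These arcs and $c$ form a hub of the first kind. Its legs are distinct neighbors of $c$, hence pairwise nonadjacent. So two random legs touch with probability at most $1/\theta$.

Otherwise, take the hub of the second kind with $\mathcal H=\mathcal H_0$. Let $\{u_1,u_1'\}$ and $\{u_2,u_2'\}$ be two random legs. The vertices $u_1,u_2$ have the common neighbor $t$, so they are nonadjacent. Thus the legs touch only if the arcs coincide or one of $u_1u_2'$, $u_1'u_2'$, $u_2u_1'$ is an edge. This has probability at most $(1+3\theta)/|\mathcal H|\leq 256\theta/d$.

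In both cases $\mathcal H$ has at least $\theta$ arcs, and their last vertices are distinct. So \eqref{spread} applies with $\alpha=1/\theta$, and the probability that one of the branches touches the trail of the other is at most $2(3h+4)(h+1)L/\theta$. Altogether the probability in the claim is $O(gh^2/\theta+\theta/d)=O(1/(l\sqrt C))$. This proves Claim 1.

\medskip
Given a list of hubs with centers $c_1,c_2,\dots$, let $p_{ii}$ be the probability considered in Claim 1 for the $i$th hub. For $i\neq j$, let $p_{ij}$ be the probability that independent branches of the $i$th and $j$th hubs touch, centers included.

\medskip
\noindent\emph{Claim 2. There are $l$ hubs such that $\sum_{j=1}^l p_{ij}\leq 1/(150l)$ for every $i$.}

\medskip
We first choose $2l$ hubs one at a time. Suppose that $j-1$ have been chosen, and let $B_1,\dots,B_{j-1}$ be random branches of them. Define the \emph{cost} of $v\in D\cup Z$ as $\sum_{i<j}\Pr[v\text{ touches }B_i]$, and the cost of a set as the sum of the costs of its elements. The bound on the loads gives
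\[
\sum_v w(v)\,\mathrm{cost}(v)\leq 2l(3h+4)L .
\]
Define the cost of an arc $(t,u,u',t')$ as the expected cost of $\{t,u,u'\}\cup T(t')$. For a uniformly random arc, each of its four coordinates equals a given vertex $v$ with probability at most $32w(v)/m$. By \eqref{spread}, the set $\{t,u,u'\}\cup T(t')$ then contains $v$ with probability at most $32(h+4)w(v)/m$. As $m\geq d/32$, the average cost of an arc is at most
\[
\beta=\frac{32^2(h+4)\cdot 2l(3h+4)L}{d}=O\Bigl(\frac1{Cl}\Bigr).
\]
At least $dm/64$ arcs therefore have cost at most $2\beta$, and at least $d/64$ of these share their first vertex. Apply Claim 1 to them to obtain the $j$th hub. Its center has cost at most $2\beta$, so its branch has expected cost at most $4\beta$. This implies $\sum_{i<j}p_{ij}\leq4\beta$.

At the end, the sum of $p_{ij}$ over all ordered pairs $i\neq j$ is at most $16l\beta$. Hence at least $l$ of the $2l$ indices $i$ satisfy $\sum_{j\neq i}p_{ij}\leq 16\beta$. Keep $l$ of these hubs. Together with the bound on $p_{ii}$ from Claim 1, this proves Claim 2 when $C$ is large enough.

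\medskip
Since $p_{ij}<1$ for $i\neq j$, the centers $c_1,\dots,c_l$ are distinct and pairwise nonadjacent. Independently for each pair $e=\{i,j\}$, take independent branches of the $i$th and $j$th hubs, and condition on their having the same end. Let $W_e$ be their union. It is connected and contains $c_i$ and $c_j$. Before conditioning, each end takes each value in $U$ with probability between $1/(2m)$ and $3/(2m)$. So the conditioning multiplies the probability of any outcome of one branch by at most $3$.

For $e\neq e'$, let $E_{e,e'}$ be the event that $W_e$ and $W_{e'}$ violate the second property in Lemma \ref{embed}. We have
\[
\Pr[E_{e,e'}]\leq 9\sum_{i\in e}\sum_{j\in e'}p_{ij},
\qquad\text{so}\qquad
\sum_{e'\neq e}\Pr[E_{e,e'}]\leq 9l\sum_{i\in e}\sum_{j=1}^l p_{ij}\leq\frac{18}{150}.
\]
The event $E_{e,e'}$ is mutually independent of all the events that involve neither $e$ nor $e'$. The other events, itself included, have probabilities summing to at most $36/150<1/4$. Under this condition, the asymmetric Lov\'asz Local Lemma (see \cite{MR}) gives an outcome in which none of the events occurs. This contradicts Lemma \ref{embed}.
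\end{proof}

Call a set $D$ \emph{sparse} if $|D|\leq R^9$ and its vertices can be ordered so that each has at most $20g$ earlier neighbors in $D$.

\begin{lemma}\label{shrink}
For every nonempty sparse set $D$, there is a sparse set $D'$ with $|D'|\leq\frac34|D|$ such that $N[D]\setminus N[D']$ is covered by $O(d\Lambda)$ stable sets and two negligible sets.
\end{lemma}

\begin{proof}
Put $n=|D|$. Lemma \ref{net} with $p=1/10$ and Markov's inequality give $D_1\subseteq D$ with $|D_1|\leq n/4$ such that the vertices with at least $10g$ neighbors in $D$ and none in $D_1$ form a negligible set. Let $Y$ be the set of vertices outside $D$ with at least one and fewer than $10g$ neighbors in $D$. Label each $v\in Y$ by a neighbor $f(v)\in D$. Adjacent vertices get different labels.

We build a matching $M$ of $G[Y]$ greedily, writing $Z$ for its current vertex set. As long as possible, add an edge $uu'$ of $G[Y\setminus Z]$ such that:
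\begin{itemize}
\item each of the labels $f(u)$ and $f(u')$ is used fewer than $d$ times on $Z$;
\item no edge of $M$ has the pair of labels $\{f(u),f(u')\}$;
\item each of $u$ and $u'$ has fewer than $10gd$ neighbors in $Z$.
\end{itemize}
When the process stops, order $Z$ by time of insertion. Each vertex of $Z$ has at most $10gd$ earlier neighbors in $Z$ and fewer than $10g$ neighbors in $D$, and $|Z|\leq dn\leq R^{13}$. So Lemma \ref{key} applies and gives $|Z|<dn/4$. Consequently, the set $D_2$ of labels used $d$ times on $Z$ has size less than $n/4$.

Let $Z'$ contain each vertex of $Z$ independently with probability $1/(10d)$. With positive probability, all of the following hold:
\begin{enumerate}[(a)]
\item the vertices with at least $10gd$ neighbors in $Z$ and none in $Z'$ form a negligible set;
\item $|Z'|\leq n/4$;
\item every vertex of $Z$ with at least $300d\Lambda$ neighbors in $Z$ has a neighbor in $Z'$;
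\item every vertex of $Z$ has at most $10g$ earlier neighbors in $Z'$.
\end{enumerate}
Indeed, (a) and (b) each fail with probability at most $1/10$, by Lemma \ref{net} and Markov's inequality. Property (c) fails with probability at most $R^{13}2^{-30\Lambda}$. In (d), each count is binomial with mean at most $g$, so Chernoff's bound gives a failure probability of at most $R^{13}2^{-10g}$.

Put $D'=D_1\cup D_2\cup Z'$, so that $|D'|\leq 3n/4$. Listing $D_1\cup D_2$ in the order of $D$ and then $Z'$ in the order of $Z$ shows, by (d), that $D'$ is sparse.

Let $X$ be what remains of $N[D]\setminus N[D']$ after removing the two negligible sets. Then $X\subseteq D\cup Y$. The set $X\cap D$ needs at most $20g+1$ colors. By (c), the set $X\cap Z$ needs at most $300d\Lambda$ colors. Every other vertex of $X$ lies in $Y\setminus Z$, has its label outside $D_2$, and has fewer than $10gd$ neighbors in $Z$. Since the process has stopped, any edge between two such vertices has the same pair of labels as some edge of $M$. Thus $f$ is a homomorphism from the graph induced by these vertices to a graph of maximum degree at most $d$, and $d+1$ further colors suffice.
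\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
The set $S$ of Lemma \ref{forest} is sparse. Starting from $S$, we reach the empty set after $O(\Lambda)$ applications of Lemma \ref{shrink}. Hence $V(G)$ is covered by $O(\Lambda)$ negligible sets and
\[
O(gl^2\Lambda^3+d\Lambda^2)=O(gl^2\Lambda^8)
\]
stable sets. In the integral setting, this says that $\chi(G)=O(l^3\Lambda^9)$. In the fractional setting, the negligible sets have total measure $O(\Lambda/R)\leq1/2$, so some stable set has measure $\Omega(1/(l^2\Lambda^9))$. As $\mu$ is arbitrary, linear programming duality gives $\chi_f(G)=O(l^2\Lambda^9)$. Finally, $\Lambda=O(\log(l\gamma))$.
\end{proof}

Maximality can be relaxed. Suppose that a triangle-free graph $G$ in Forb$^*(F)$ has at most $\nu$ pairwise disjoint closed neighborhoods. The general inequality of \cite{DSW} reads $\gamma\leq 11k^2(k+\nu+3)\binom{k+\nu}{\nu}^2$, where $k\geq2$ bounds the size of the configurations in the proof of Theorem \ref{main}. That proof allows $k=O(l^{12})$ without using maximality. So $\log\gamma=O(\nu\log l)$, and Theorem \ref{dom} gives $\chi(G)=O(l^3\nu^9\log^9l)$.

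We have not determined the optimal exponent of $l$ for the chromatic number in Theorem \ref{main}: it lies between $2$ and $3$. The extra factor $l$ enters only through the union bound in Lemma \ref{net}.

\end{document}
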